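# A SPECTRAL APPROACH TO THE MORITA INVARIANCE OF $K$-THEORY

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Exel's theorem that an imprimitivity bimodule $X$ between arbitrary $C^*$-algebras $A$ and $B$ induces explicit isomorphisms $X_*\colon K_i(A)\to K_i(B)$, $i=0,1$. In both degrees the isomorphism replaces a product $xy$ of matrices over $X$ and its conjugate by the product $yx$. The proof works directly from the definition of the $K$-groups, using Jacobson's lemma and a linear homotopy. No countability condition enters at any stage.

## 1. Introduction

Two $C^*$-algebras are strongly Morita equivalent, in Rieffel's sense [11], when there is an imprimitivity bimodule between them. For $\sigma$-unital algebras, Brown, Green and Rieffel [3] deduced from a theorem of Brown [2] that this implies stable isomorphism, and hence isomorphism of the $K$-groups. Stable isomorphism can fail in general. Exel ([6], 5.3 and 5.5) showed that the $K$-groups are nevertheless always isomorphic, by a map built explicitly from the bimodule.

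Exel's proof develops an index theory for Fredholm operators on Hilbert modules, founded on Kasparov's stabilization theorem [7]. A familiar alternative is to exhaust the bimodule by separable pieces, apply [2] to each, and use the stability and continuity of $K$-theory. This is quick to state, but it leaves the work to Brown's theorem. A third proof, due to Lafforgue and Paravicini ([9]; see also [10], 1.1), covers non-degenerate Banach algebras and relies on Lafforgue's bivariant $K$-theory.

Our aim is to prove Exel's theorem with none of these tools. We use the holomorphic functional calculus, the existence of approximate identities, and the elementary description of $K_0$ and $K_1$. The proof involves no operators on Hilbert modules, tensor products, exact sequences or Bott periodicity. It does not even use the norm of $X$.

The strategy is easiest to see for $K_1$. After a small perturbation, an invertible element of $1+M_n(A)$ has the form $1+xy$, where $x$ and $y$ are rectangular matrices over $X$ and over its conjugate. Then $1+yx$ is invertible too (3.2), and we set
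$$X_*[1+xy]=[1+yx].$$
The one point at issue is that the right hand side depends only on the class of $1+xy$. This holds because the segment between two products is again a product (3.3):
$$(1-t)\,xy+t\,x'y'=\begin{pmatrix}x&x'\end{pmatrix}\begin{pmatrix}(1-t)y\\ ty'\end{pmatrix}.$$
Exchanging the factors a second time gives the inverse map (4.2). For $K_0$ the identity matrix is replaced by a diagonal matrix of zeros and ones, and we treat the two degrees together. The proof is complete at the end of Section 4. Section 5 only checks that our isomorphism is the one in [6].

Several ingredients are borrowed. That $1+xy$ and $1+yx$ are invertible together is Jacobson's lemma. That they have the same class in $K_1$ of a ring containing $x$ and $y$ is a form of the Whitehead lemma, usually credited to Vaserstein; here it would only compare classes in the linking algebra. The description of $K_0$ and $K_1$ by open spectral conditions comes from the proof of the Karoubi–Swan density theorem, as presented by Nica ([8], 3.2).

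The closest earlier work is that of Cuntz. In [4] he compares the algebras generated by $EF$ and by $FE$, for subspaces $E$ and $F$ of an algebra, in cyclic homology. In [5], Section 7, he uses suitable infinite sequences to obtain a homomorphism $a\mapsto(\eta_ra\xi_s)_{r,s}$ from $A$ to a stabilization of $B$. Our formula 4.3 is a finite version of that map. It is not multiplicative, and Lemmas 3.2 and 3.3 take the place of multiplicativity. We know of no earlier proof of Morita invariance along these lines.

Throughout, $\tilde A$ is $A$ with a new unit adjoined, and $\varepsilon\colon M_n(\tilde A)\to M_n(\mathbf C)$ takes the scalar part. Spectra are computed in $M_n(\tilde A)$.

## 2. Preliminaries on $K$-Theory

This section restates the definitions of $K_0$ and $K_1$ in a common form. Recall ([1], 8.1) that $K_1(A)$ consists of the invertible elements of the sets $1+M_n(A)$, modulo homotopy and the identification of $h$ with $h\oplus1$. Addition is direct sum.

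Fix $i\in\{0,1\}$.

* If $i=1$, let $\Gamma=\{0\}$, and call any identity matrix a *base*.
* If $i=0$, let $\Gamma=\{z\in\mathbf C:\operatorname{Re}z=1/2\}$, and call any diagonal matrix of zeros and ones a *base*.

Concerning $K_0(A)\subseteq K_0(\tilde A)$ we need two textbook facts ([1], 5.5 and 4.3–4.4).

**(K1)** Every element of $K_0(A)$ is of the form $[p]_0-[d]_0$, with $d$ a base and $p$ an idempotent in $d+M_n(A)$.

**(K2)** If idempotents $p,q\in M_n(\tilde A)$ satisfy $[p]_0=[q]_0$, then there are a base $c$ and a path $(w_t)$ of invertible matrices over $\tilde A$ with $w_0=1$ and $p\oplus c=w_1(q\oplus c)w_1^{-1}$.

Let $\chi(z)=1$ for $\operatorname{Re}z>1/2$ and $\chi(z)=0$ for $\operatorname{Re}z<1/2$.

**2.1. Definition.** *For an $n\times n$ base $d$, let $U_d(A)$ be the set of those $h\in d+M_n(A)$ whose spectrum misses $\Gamma$. Such an $h$ is called a* cycle *over $A$. Its class $[h]\in K_i(A)$ is its usual class if $i=1$, and is $[\chi(h)]_0-[d]_0$ if $i=0$.*

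For $i=0$, the holomorphic functional calculus makes $\chi(h)$ an idempotent which depends continuously on $h$ and has scalar part $\chi(d)=d$. In both degrees $U_d(A)$ is open in $d+M_n(A)$, by upper semicontinuity of the spectrum.

**2.2. Definition.** *An* invariant *is a function $\Phi$ from the cycles over $A$ to an abelian group which is locally constant on each $U_d(A)$, vanishes on bases, and satisfies $\Phi(h\oplus h')=\Phi(h)+\Phi(h')$.*

The map $h\mapsto[h]$ is an invariant, since nearby idempotents are similar. It is onto $K_i(A)$, by definition for $i=1$ and by (K1) for $i=0$. It is also universal.

**2.3. Proposition.** *For every invariant $\Phi$, the rule $[h]\mapsto\Phi(h)$ is a well defined homomorphism on $K_i(A)$.*

**Proof.** For $i=1$ this is the definition of $K_1(A)$. Let $i=0$, and suppose first that $h\in U_d(A)$ has $[h]=0$. Put $p=\chi(h)$. After adding a base to $h$ as a direct summand, we have $p=w_1dw_1^{-1}$ with $(w_t)$ as in (K2). Applying $\varepsilon$ shows that $\varepsilon(w_1)$ commutes with $d$. So, with $v_t=w_t\,\varepsilon(w_t)^{-1}$, the idempotents $v_tdv_t^{-1}$ form a path in $U_d(A)$ from $d$ to $p$. The segment from $p$ to $h$ also lies in $U_d(A)$, by the spectral mapping theorem and the convexity of the two half-planes. Hence $\Phi(h)=\Phi(d)=0$.

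Now if $[h]=[h']$, choose a cycle $g$ with $[g]=-[h]$. Then $\Phi(h\oplus g)=0=\Phi(h'\oplus g)$, so $\Phi(h)=\Phi(h')$. The resulting map is additive because $\Phi$ is. ∎

## 3. Factorizations over a Bimodule

From now on $X$ is an imprimitivity $A$-$B$-bimodule, with $A$-valued inner product $(\cdot|\cdot)$ and $B$-valued inner product $\langle\cdot,\cdot\rangle$. Let $Y=\{\eta^*:\eta\in X\}$ be the conjugate $B$-$A$-bimodule, in which $b\eta^*=(\eta b^*)^*$ and $\eta^*a=(a^*\eta)^*$. We write the inner products as multiplications:
$$\xi\eta^*=(\xi|\eta)\in A,\qquad \eta^*\xi=\langle\eta,\xi\rangle\in B .$$

Of the axioms for an imprimitivity bimodule we keep only two consequences. All these products are bilinear and associative whenever they make sense, and the linear spans $XY$ and $YX$ are dense in $A$ and $B$. Matrices over $\tilde A$, $X$, $Y$ and $\tilde B$ can therefore be multiplied in the usual way. Both properties are symmetric under the exchange of $(A,X)$ with $(B,Y)$.

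**3.1. Definition.** *Let $d$ and $e$ be bases of sizes $n$ and $m$. A* $(d,e)$-pair *for $X$ consists of an $n\times m$ matrix $x$ over $X$ and an $m\times n$ matrix $y$ over $Y$ such that $dx=xe$.*

For $i=1$ the condition $dx=xe$ is automatic.

**3.2. Lemma.** *If $(x,y)$ is a $(d,e)$-pair, then $d+xy$ is a cycle over $A$ if and only if $e+yx$ is a cycle over $B$.*

**Proof.** Let $z\in\Gamma$. The scalar matrices $d-z$ and $e-z$ are invertible, and $(d-z)x=x(e-z)$. So, with $y_z=(e-z)^{-1}y$,
$$d+xy-z=(d-z)(1+xy_z),\qquad e+yx-z=(e-z)(1+y_zx).$$
If $1+xy_z$ has inverse $w$, then $1+y_zx$ has inverse $1-y_zwx$, as one sees by multiplying out. The converse is symmetric. ∎

The next lemma is the main step.

**3.3. Lemma.** *Let $(x,y)$ be a $(d,e)$-pair and $(x',y')$ a $(d,e')$-pair. If the segment from $d+xy$ to $d+x'y'$ lies in $U_d(A)$, then $[e+yx]=[e'+y'x']$ in $K_i(B)$.*

**Proof.** For $0\le t\le1$, the matrices
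$$\begin{pmatrix}x&x'\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}(1-t)y\\ ty'\end{pmatrix}$$
form a $(d,e\oplus e')$-pair with product $(1-t)xy+tx'y'$. Multiplying them in the other order and adding $e\oplus e'$ gives, by 3.2, a segment of cycles over $B$. Its endpoints are
$$\begin{pmatrix}e+yx&yx'\\0&e'\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}e&0\\y'x&e'+y'x'\end{pmatrix}.$$
These matrices are triangular, and their diagonal blocks are cycles by 3.2. So they remain cycles while the off-diagonal block is scaled to zero. Their classes are therefore $[e+yx]$ and $[e'+y'x']$. ∎

It remains to see that there are enough pairs.

**3.4. Lemma.** *Let $d$ be an $n\times n$ base, $a\in M_n(A)$ and $\delta>0$. There are a base $e$ and a $(d,e)$-pair $(x,y)$ such that*
$$ey=yd,\qquad\|xya-a\|<\delta,\qquad\|axy-a\|<\delta .$$

**Proof.** Since $A$ has an approximate identity and $XY$ is dense, some $u=\sum_{r=1}^k\xi_r\eta_r^*$ satisfies $\|ua-a\|<\delta$ and $\|au-a\|<\delta$, the products being entrywise. Take
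$$x=\begin{pmatrix}\xi_11_n&\cdots&\xi_k1_n\end{pmatrix},\qquad y=\begin{pmatrix}\eta_1^*1_n\\ \vdots\\ \eta_k^*1_n\end{pmatrix},\qquad e=d^{\oplus k}.\tag{3.4.1}$$
Then $dx=xe$, $ey=yd$ and $xy=u1_n$. ∎

## 4. $K$-Theory and Imprimitivity Bimodules

We can now define the map and invert it.

**4.1. Proposition.** *There is a unique homomorphism $X_*\colon K_i(A)\to K_i(B)$ such that*
$$X_*[d+xy]=[e+yx]$$
*whenever $(x,y)$ is a $(d,e)$-pair and $d+xy$ is a cycle.*

**Proof.** Call such cycles $d+xy$ *factored*. They are dense in $U_d(A)$, because the pair $(x,ya)$ obtained from 3.4 is a $(d,e)$-pair with product close to $a$. So every class contains a factored cycle, which gives uniqueness.

Given $h\in U_d(A)$, choose a convex open neighborhood $V\subseteq U_d(A)$ of $h$ and a factored cycle $d+xy\in V$, and set
$$\Phi(h)=[e+yx].$$
By 3.3, this does not depend on the factored cycle in $V$ or on its factorization. It does not depend on $V$ either, since any two neighborhoods of $h$ share a factored cycle. Thus $\Phi$ is well defined and constant on $V$, and $\Phi(d+xy)=[e+yx]$ for every factored cycle.

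Taking $x=0$ and $y=0$ gives $\Phi(d)=0$. The identity $\Phi(h\oplus h')=\Phi(h)+\Phi(h')$ holds for factored cycles, by taking direct sums of pairs. It then holds for all cycles, by density and local constancy. So $\Phi$ is an invariant, and 2.3 applies. ∎

**4.2. Theorem.** *Let $A$ and $B$ be arbitrary $C^*$-algebras and let $X$ be an imprimitivity $A$-$B$-bimodule, with conjugate $Y$. For $i=0,1$, the map $X_*\colon K_i(A)\to K_i(B)$ is an isomorphism with inverse $Y_*$.*

**Proof.** Let $d+a$ be a cycle over $A$. Choose $\delta>0$ such that the open $\delta$-ball about it in $d+M_n(A)$ lies in $U_d(A)$, and take $e,x,y$ from 3.4. Then
$$[d+xya]=[d+a]=[d+axy].$$
Now $(x,ya)$ is a $(d,e)$-pair for $X$, and $(y,ax)$ is an $(e,d)$-pair for $Y$. Applying 4.1 to each,
$$Y_*X_*[d+xya]=Y_*[e+yax]=[d+axy].$$
Thus $Y_*X_*$ is the identity. By symmetry, so is $X_*Y_*$. ∎

On projections and unitaries the isomorphism is given by finitely many inner products.

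**4.3. Corollary.** *Let $d$ be a base, $a\in M_n(A)$, and suppose that $d+a$ is a projection (if $i=0$) or a unitary (if $i=1$). Let $u=\sum_{r=1}^k(\xi_r|\eta_r)$ satisfy $\|ua-a\|<1/2$. Then*
$$X_*[d+a]=[\,d^{\oplus k}+b\,],$$
*where $b\in M_k(M_n(B))$ has $(r,s)$ block $\bigl(\langle\eta_r,a_{jl}\,\xi_s\rangle\bigr)_{j,l}$.*

**Proof.** We have $\|(d+a-z)^{-1}\|\le2$ for $z\in\Gamma$, so the segment from $d+a$ to $d+ua$ consists of cycles. With $x,y$ as in (3.4.1) we have $xya=ua$ and $yax=b$. Apply 4.1 to the pair $(x,ya)$. ∎

The density of $YX$ was not used in 4.1. So $X_*$ is defined, as in [6], for every left-full Hilbert bimodule.

## 5. Comparison with the Fredholm Index

We finish by identifying $X_*$ with the maps already in use. Nothing above depends on this section. Let
$$L=\begin{pmatrix}A&X\\Y&B\end{pmatrix}$$
be the linking $C^*$-algebra ([3], 1.1), with corner inclusions $\alpha\colon A\to L$ and $\beta\colon B\to L$. Its first row $P$ is an imprimitivity $A$-$L$-bimodule, and its second row $Q$ is an imprimitivity $B$-$L$-bimodule, under the operations of $L$.

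**5.1. Proposition.** *The map $\beta_*\colon K_i(B)\to K_i(L)$ is an isomorphism, and $X_*=\beta_*^{-1}\alpha_*$.*

**Proof.** Regard $L$ as an imprimitivity bimodule over itself. Let $d+a$ be a cycle over $L$, and take $u$ far out in an approximate identity of $L$. Then
$$L_*[d+a]=L_*[d+ua]=[d+au]=[d+a].$$
So $[d+xy]=[e+yx]$ in $K_i(L)$ for every factored cycle over $L$. For pairs over $X$ and $Y$ this says that $\alpha_*=\beta_*X_*$. For pairs over $Q$ and $Q^*$ it says that $\beta_*=Q_*$, which is an isomorphism by 4.2. ∎

Exel's homomorphism on $K_0$, which we denote by $X_F$, is defined by $X_F(\operatorname{ind}T)=\operatorname{ind}(T\otimes I_X)$ for Fredholm operators $T$ between Hilbert $A$-modules ([6], 5.1). To recognize it we quote three of its formal properties.

1. The index is additive on direct sums and vanishes on identity operators ([6], 3.4 and 3.11).
2. Every element of $K_0(A)$ is $[p]_0-[q]_0$ for projections $p,q\in M_n(\tilde A)$ with $p-q\in M_n(A)$. For any such $p,q$, this element is the index of the operator $T\colon pA^n\to qA^n$, $v\mapsto qv$ ([6], proof of 3.14).
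3. One has $Q_FX_F=(X\otimes_BQ)_F$ ([6], 5.2).

**5.2. Theorem.** *The isomorphisms $X_*$ of 4.2 are the maps of* [6], *Theorems 5.3 and 5.5.*

**Proof.** Let $i=0$ and take $T$ as in (2). Then $T\otimes I_P$ is multiplication by $q$ from $pP^n$ to $qP^n$. We have $L=P\oplus Q$ as right Hilbert $L$-modules, and $AQ=0$. So multiplication by $q$ from $pL^n$ to $qL^n$ is the direct sum of $T\otimes I_P$ and the identity of $pQ^n=qQ^n$. Taking indices, and using (2) over $L$, we get $P_F=\alpha_*$. Likewise $Q_F=\beta_*$.

Multiplication in $L$ identifies $X\otimes_BQ$ with $P$. Hence (3) gives $\beta_*X_F=\alpha_*$, and $X_F=X_*$ by 5.1.

For $i=1$, Exel's map is $(SX)_F$, where $S$ denotes tensoring with $C_0(\mathbf R)$, transported by the natural isomorphism $K_1(\,\cdot\,)\cong K_0(S\,\cdot\,)$. The linking algebra of $SX$ is $SL$, so the case $i=0$ gives $(SX)_F=(S\beta)_*^{-1}(S\alpha)_*$. By naturality this corresponds to $\beta_*^{-1}\alpha_*=X_*$ on $K_1$. ∎
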